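\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\begin{document}
\title{Threshold window of the Ising perceptron model\\ over the whole range of margins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Select each half cube $\{y\in\{-1,1\}^N: x\cdot y\ge\kappa\sqrt N\}$, $x\in\{-1,1\}^N$, independently with probability $p$. For fixed $\kappa$, Xu proved that emptiness of the intersection has a sharp threshold. We let $\kappa$ and $\epsilon$ depend arbitrarily on $N$, and find the relative width of the window in which the probability of emptiness rises from $\epsilon$ to $1-\epsilon$. Up to absolute constants and truncation at $1$, it equals $\sqrt{qL/n}+L/n$, where $L=\log(1/\epsilon)$, $n=N/(1+\kappa_+)^2$, and $q$ is the fraction of the cube removed by one constraint. In particular, the threshold is sharp exactly when $\kappa_+=o(\sqrt N)$. We also find the shape of the transition when $|\kappa|\to\infty$. It changes from Gaussian to Gumbel at $\kappa\approx-\sqrt{2\log N}$, passing through the convolutions of these two laws.
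\end{abstract}

\section{Introduction}
Let $\Sigma_N=\{-1,1\}^N$. Given a margin $\kappa$, attach to every $x\in\Sigma_N$ the half cube
\[
H(x):=\{y\in\Sigma_N: x\cdot y\ge\kappa\sqrt N\}\,.
\]
In the {\it Ising perceptron under Bernoulli disorder}, each $x$ is selected independently with probability $p$. Write $p_N(\theta)$ for the value of $p$ at which the selected half cubes have empty intersection with probability $\theta$. Xu \cite{Xu} proved that for fixed $\kappa$ and large $N$,
\begin{equation}\label{eq:xu}
\frac{p_N(1-\epsilon)}{p_N(\epsilon)}\le 1+(\log\log N)^{-1/10}\qquad\text{if }\epsilon\ge(\log\log N)^{-1/10}\,.
\end{equation}

The complement of $H(x)$ is a Hamming ball, so the question is when random balls cover the cube. A fixed margin corresponds to radius $N/2+O(\sqrt N)$. We allow every radius from $1$ to $N-1$, that is, every margin with
\begin{equation}\label{eq:range}
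2-N<\kappa\sqrt N\le N\,.
\end{equation}
Put $\kappa_+=\max(\kappa,0)$ and
\[
q:=1-2^{-N}|H(x)|\,,\qquad s:=1+\kappa_+\,,\qquad n:=N/s^2\,.
\]
Throughout, $c$ and $C$ denote positive absolute constants, and $\asymp$ denotes equality up to such constants. Our main result gives matching upper and lower bounds in all three parameters.

\begin{thm}\label{thm:main}
For all $N\ge2$, all $\kappa$ satisfying \eqref{eq:range} and all $\epsilon\in(0,1/4]$,
\[
\min\Big\{1,\ \frac{p_N(1-\epsilon)}{p_N(\epsilon)}-1\Big\}\ \asymp\
\min\Big\{1,\ \sqrt{\frac{q\log(1/\epsilon)}{n}}+\frac{\log(1/\epsilon)}{n}\Big\}\,.
\]
\end{thm}

Hence the ratio tends to $1$ if and only if $\log(1/\epsilon)=o(n)$. For fixed $\epsilon$, the relative width is of order $(1+\kappa)/\sqrt N$ when $\kappa\ge0$, and of order $\sqrt{q/N}+1/N$ when $\kappa\le0$.

For diverging margins we also identify the limit law. Let $F(t)$ be the probability that the intersection is empty when $p=1-\exp(-t2^{-N})$. Define $t_N$ by $F(t_N)=1/2$, and let
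\[
M_1:=N\log2/|\log(1-q)|
\]
be the first moment threshold. Let $g$ be a standard normal variable and $\Phi$ its distribution function.

\begin{thm}\label{thm:profile}
Let $N\to\infty$, let $\kappa=\kappa_N$ satisfy \eqref{eq:range}, and fix $z\in\R$ and $t>0$.
\begin{enumerate}[(a)]
\item If $|\kappa|\to\infty$ and $qn\to\infty$, then $F(t_N+z\sqrt{t_N})\to\Phi(z)$. Here $t_N\sim 2N/(\pi\kappa^2)$ if $\kappa\to+\infty$, and $t_N\sim M_1$ if $\kappa\to-\infty$.
\item If $qN\to a\in[0,\infty)$, then $F(M_1+z/q)\to\E\exp\big(-e^{-z+g\sqrt{a\log2}}\big)$.
\item Let $a_k:=4^{-k}\binom{2k}{k}$. If $\kappa/\sqrt N\to a\in(a_k,a_{k-1})$ for some $k\ge1$, then $F(t)\to\P(\mathrm{Poisson}(t)\ge2k)$.
\end{enumerate}
\end{thm}

The case $a=0$ of (b) is the Gumbel law, and the crossover $qN\asymp1$ occurs at $\kappa\sim-\sqrt{2\log N}$. For bounded $\kappa$ we obtain the order of the window, but we do not identify a limit law.

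\subsection{Ising perceptron}
Krauth and M\'ezard \cite{KM} predicted the location of the threshold at fixed margin. Bounds of the right order are due to Kim and Roche \cite{KR} and Talagrand \cite{T99}. For $\kappa=0$ and Gaussian disorder, the prediction was proved by Ding and Sun \cite{DS} and Huang \cite{Hu} under numerical conditions, whose verification is the subject of Shmalo's preprint \cite{Sh}. For Gaussian disorder, with $N\to\infty$ before $|\kappa|\to\infty$, the asymptotics of the location in Theorem \ref{thm:profile}(a) are due to Li, Schramm and Zhou \cite{LSZ} and Stojnic \cite{St}.

The proof of \eqref{eq:xu} uses Hatami's theorem on functions of small influence. Nakajima and Sun \cite{NS} obtained a window of relative width $o(1)$ for more general fixed activations and subgaussian disorder, by extending Talagrand's estimates \cite{T99b} on the effect of one new constraint. Altschuler \cite{A2} proved concentration of the optimal margin. The symmetric perceptron is accessible to moment methods, and its window was found by Altschuler \cite{A1} and Sah and Sawhney \cite{SS}. General criteria for concentration of covering times were given by Aldous \cite{Al} and by Falgas-Ravry, Larsson and Markstr\"om \cite{FLM}.

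\subsection{Concentration theorems}
We use the following standard results. From now on $\xi,\xi',\xi_1,\xi_2,\dots$ are independent uniform points of $\Sigma_N$, coordinates are written as superscripts, and $|v|$ is the Euclidean norm. The {\it width} of a nonempty set $S\subset\Sigma_N$ is
\[
w(S):=\E\max_{y\in S}\xi\cdot y/\sqrt N\,.
\]

\begin{thmx}[Contraction and Talagrand's concentration inequality; see \cite{BLM,Tbook}]\label{A}
Let $W$ have independent symmetric coordinates in $[-B,B]$, let $V\subset\R^N$ be a finite set of vectors of norm at most $\sigma$, and let $f=\max_{v\in V}W\cdot v$. Then $\E f\le B\,\E\max_{v\in V}\xi\cdot v$ and $\P(|f-\E f|\ge u)\le C\exp(-cu^2/(B\sigma)^2)$.
\end{thmx}

\begin{thmx}[Sudakov minoration for signs; see \cite{Tbook}]\label{B}
If $S\subset\Sigma_N$ contains $k$ points at mutual Euclidean distances at least $\eta\sqrt N$, then $w(S)\ge c\min(\eta\sqrt{\log k},\eta^2\sqrt N)$.
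\end{thmx}

\begin{thmx}[{\cite[Theorem 6.6]{BLM} with Herbst's argument}]\label{C}
Let $X$ be a bounded function of finitely many independent variables, and let $X_i$ be a bounded function of all of them but the $i$-th. Suppose that for $|\lambda|\le\lambda_0$,
\[
\sum_i\E\big[e^{\lambda X_i}(X-X_i)^2e^{|\lambda(X-X_i)|}\big]\le v\,\E e^{\lambda X}\,.
\]
Then $\log\E e^{\lambda(X-\E X)}\le v\lambda^2$ for $|\lambda|\le\lambda_0$.
\end{thmx}

\begin{thmx}[Tusn\'ady's lemma; see \cite{CP}]\label{D}
A sum $U$ of $k$ independent uniform signs can be coupled with $g$ so that $|U-g\sqrt k|\le2+g^2/4$.
\end{thmx}

\section{Proof Outline}
This section states the estimates from which the theorems are deduced in Section \ref{sec:main}. The longer proofs are given in Sections \ref{sec:thin}--\ref{sec:pos}.

\subsection{Adding half cubes one at a time}
Starting from $S_0=\Sigma_N$, put
\[
S_m:=S_{m-1}\cap H(\xi_m)\,,\qquad T:=\min\{m:S_m=\varnothing\}\,,\qquad M:=n/q\,.
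\]
Let $\Gamma_m$ be the $m$-th arrival of an independent Poisson process of rate one. The set $\{\xi_m:\Gamma_m\le t\}$ contains each point independently with probability $1-\exp(-t2^{-N})$. Therefore
\begin{equation}\label{eq:poisson}
F(t)=\P(\Gamma_T\le t)\,.
\end{equation}
The fluctuations of $\Gamma_m$ are explicit, so the task is to control those of $T$.

\begin{lemma}\label{rough}
There is an absolute $c_*\in(0,1)$ such that $\P(T\le c_*n)\le Ce^{-cn}$. Also, $\P(T>CM)\le e^{-N}$.
\end{lemma}
\begin{proof}
Hoeffding's inequality for $\kappa\ge1$, and $1-q\le e^{-q}$ otherwise, give $1-q\le e^{-cqs^2}$. The second claim follows from $\P(T>m)\le2^N(1-q)^m$.

For margin $1$ and large $N$, one has $p_N(e^{-cN})\ge cN2^{-N}$ by \cite[Lemma 2.2]{Xu}, which extends \cite{T99}. By \eqref{eq:poisson}, this gives the first claim for $\kappa=1$. For general $\kappa$ we may assume that $n$ is large. Split the coordinates into $\lceil4s^2\rceil$ blocks of nearly equal sizes $N_r\asymp n$, so that $\sum_r\sqrt{N_r}\ge\frac32s\sqrt N$. Except with probability $Ce^{-cn}$, block $r$ has a sign vector whose product with the restriction of each $\xi_i$, $i\le c_*n$, is at least $\sqrt{N_r}$. Concatenate these vectors, using arbitrary signs in the blocks that fail. A failed block loses at most $2N_r$ in each product. By Markov's inequality, the total loss exceeds $s\sqrt N/2$ with probability at most $C\sqrt ne^{-cn}$.
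\end{proof}

\subsection{Lifetime of thin sets}
As in \cite{Al}, concentration depends on how long a set can survive once a single constraint is able to remove it. For nonempty $S$ let
\[
K(S):=\{x:S\cap H(x)=\varnothing\}\,,\qquad h(S):=\P(\xi\in K(S))\le q\,,
\]
and put $K(\varnothing):=\varnothing$, $h(\varnothing):=0$. The bounded differences inequality gives
\begin{equation}\label{eq:hw}
h(S)\le\exp\big(-(w(S)-\kappa)_+^2/2\big)\,.
\end{equation}

\begin{defn}
For an integer $j\ge1$, a set $S$ is $j$-thin if $S\ne\varnothing$ and $w(S)\le2s\sqrt j$.
\end{defn}

By \eqref{eq:hw}, a set which is not $j$-thin has $h(S)\le e^{-j}$. In the next two statements {\it the initial set $S_0\subset\Sigma_N$ is arbitrary}, $N$ exceeds an absolute constant, and $q\ge N^{-2/5}$. With $C_1$ large and then $c_1$ small, set
\[
\Lambda:=C_1q^{-1.02}\,,\qquad j_*:=c_1q^{2.25}N\ge c_1N^{0.1}\,.
\]

\begin{lemma}\label{key}
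Let $1\le j\le j_*$, and let $E_m$ be the event that $S_m$ is $j$-thin. There is an integer $1\le k\le\Lambda j$ such that for all $m\ge c_*q^{0.2}n$,
\[
\P(E_m,\ S_{m+k}\ne\varnothing)\le e^{-10j}\big(\P(E_m)+\P(E_{m+k})\big)+e^{-N}\,.
\]
\end{lemma}

The difficulty is that a sum of $k$ sign vectors does not behave like $\sqrt k$ times a sign vector. A thin set, such as a Hamming ball of radius of order $\sqrt N$, can survive by using the few coordinates where the sum is unusually large. We use exchangeability of the constraints to show that a surviving point rarely does so.

Fix integers $c_*q^{0.2}n\le m_1<m_2\le N^2$, let $I:=\{m_1,\dots,m_2-1\}$, and define
\begin{equation}\label{eq:XYR}
\begin{gathered}
X:=m_1+\#\{m\in I:S_m\ne\varnothing\}=\min(\max(T,m_1),m_2)\,,\\
Y:=\#\{m\in I:\xi\in K(S_m)\}\,,\qquad R_j:=\#\{m\in I:S_m\text{ is $j$-thin}\}\,.
\end{gathered}
\end{equation}
Thus $Y$ is the decrease in $X$ caused by the extra constraint $\xi$. Let $\P_\lambda$ be the measure with density $e^{\lambda X}/\E e^{\lambda X}$, and let $\lambda_*:=10^{-3}\min(1/\Lambda,j_*/|I|)$.

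\begin{proposition}\label{general}
For $|\lambda|\le\lambda_*$ and integers $1\le j\le j_*$, $u\ge1$,
\begin{align}
\P_\lambda(R_j\ge2\Lambda j)&\le e^{-j}\,,\label{eq:R}\\
\P_\lambda(Y\ge u)&\le\min\big(q,\ Ce^{-u/(2\Lambda)}+Ce^{-j_*}\big)\,,\label{eq:Y}\\
\log\E e^{\lambda(X-\E X)}&\le Cm_2q^{-1.05}\lambda^2\,.\label{eq:mgf}
\end{align}
\end{proposition}

We return to $S_0=\Sigma_N$. Let $q_0>0$ be a small absolute constant, as required in Sections \ref{sec:pairs}--\ref{sec:chaos}.

\begin{cor}\label{bulk}
If $q\ge q_0$, there is $\mu\asymp n$ such that $\P(|T-\mu|\ge C\sqrt{nL})\le e^{-L}$ for $1\le L\le cn$.
\end{cor}
\begin{proof}
We may assume that $n$ is large. Take $m_1=\lceil c_*n\rceil$, $m_2=\lceil Cn\rceil$ and $\mu=\E X$. Then $\lambda_*\ge c$, and $\P(T\ne X)\le Ce^{-cn}$ by Lemma \ref{rough}. Apply \eqref{eq:mgf} with $\lambda=\pm\sqrt{L/n}$.
\end{proof}

\subsection{Large negative margins}
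For small $q$, the bound \eqref{eq:mgf} is too weak by a power of $q$. We first locate $T$ by following the martingale $|S_m|/\E|S_m|$.

\begin{proposition}\label{location}
If $q\le q_0$, then $\P\big(q|T-M_1|\ge C(L+Nq^{1.8})\big)\le e^{-L}$ for all $L\ge1$. If $Nq^{1.8}\to0$, then $\P(q(T-M_1)\le z)\to\exp(-e^{-z})$.
\end{proposition}

We then use Proposition \ref{general} only for a short final stretch of constraints. Two independent versions of this stretch leave nearly orthogonal solutions, and this makes the effect of each earlier constraint almost deterministic. The argument is an instance of the link between chaos and superconcentration developed by Chatterjee \cite{Ch}.

\begin{proposition}\label{chaos}
If $N^{-2/5}\le q\le q_0$, there is $\mu$ with $|\mu-M_1|\le2Nq^{0.75}$ such that
\[
\P\big(|T-\mu|\ge Cq^{0.07}\sqrt{ML}\big)\le e^{-L}\qquad\text{for }1\le L\le Nq^{2.4}\,.
\]
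\end{proposition}

\subsection{Large positive margins}
A sum of $m$ independent signs has mean absolute value $ma_{\lfloor m/2\rfloor}\sim\sqrt{2m/\pi}$. Summing over coordinates gives two facts.
\begin{enumerate}
\item[(F1)] If $S_m\ne\varnothing$, then $\|\sum_{i\le m}\xi_i\|_1\ge m\kappa\sqrt N$. This norm has mean $Nma_{\lfloor m/2\rfloor}$ and variance at most $Nm$.
\item[(F2)] If $m$ is odd and $y$ is the coordinatewise majority of $\xi_1,\dots,\xi_m$, then each $\xi_i\cdot y$, $i\le m$, has mean $Na_{\lfloor m/2\rfloor}$ and variance at most $N$.
\end{enumerate}

\begin{proposition}\label{positive}
If $\kappa\to+\infty$ and $n\to\infty$, then with $\mu$ as in Corollary \ref{bulk}, we have $(T-\mu)/\sqrt n\to0$ in probability and $\mu\sim2N/(\pi\kappa^2)$.
\end{proposition}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:profile}}\label{sec:main}
\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
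We first claim that for $1\le L\le cn$ there is $\mu\asymp M$ with
\begin{equation}\label{eq:allq}
\P\big(|\Gamma_T-\mu|\ge C(\sqrt{ML}+L/q)\big)\le e^{-L}\,.
\end{equation}
By Bernstein's inequality for $\Gamma_m$, it is enough to prove this for $T$. If $q\ge q_0$, use Corollary \ref{bulk}. If $q<q_0$ and $L\ge Nq^{2.6}$, then $Nq^{0.8}\le\sqrt{ML}$ and Proposition \ref{location} applies. In the remaining case $Nq^{2.6}>L\ge1$, so $q\ge N^{-2/5}$ and Proposition \ref{chaos} applies.

Now let $L=\log(1/\epsilon)$ and $\delta=\sqrt{qL/n}+L/n=(\sqrt{ML}+L/q)/M$. For the upper bound we may assume $\delta\le c$. Then \eqref{eq:allq} gives $F^{-1}(1-\epsilon)/F^{-1}(\epsilon)\le1+C\delta$. Since $1-\exp(-t2^{-N})$ is concave in $t$ and vanishes at $0$, the ratio $p_N(1-\epsilon)/p_N(\epsilon)$ obeys the same bound.

For the lower bound, define $t$ and $u$ by $F(t)=1/4$ and $F(t+u)=1-\epsilon$. Lemma \ref{rough} gives $t\le CM$. A point that is present at time $t$ is still present at time $t+u$ with probability $e^{-qu}$. Hence $\epsilon\ge\frac34e^{-qu}$. Next, the density of $\mathrm{Poisson}(t)$ with respect to $\mathrm{Poisson}(t+u)$ has second moment $e^{u^2/(t+u)}$. By Cauchy--Schwarz, $(3/4)^2\le\epsilon\, e^{u^2/t}$. Together these give
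\[
u/t\ge c\big(L/(qt)+\sqrt{L/t}\big)\ge c\delta\,.
\]
By \eqref{eq:range} we have $2^Nq\ge N+1$, so $t2^{-N}\le C$. Therefore $p_N(1-\epsilon)/p_N(1/4)\ge1+c\min(1,\delta)$. As $p_N(\epsilon)\le p_N(1/4)$, the theorem follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:profile}]
In (a) and (b), $T\to\infty$ in probability. So $\Gamma_T=T+\sqrt T\,g_N$, where the conditional law of $g_N$ given $T$ tends to the standard normal law.

In (a) there is $\mu$, with the asymptotics claimed for $t_N$, such that $(T-\mu)/\sqrt M\to0$ in probability. For $\kappa\to+\infty$ this is Proposition \ref{positive}. For $\kappa\to-\infty$ and $q\ge N^{-2/5}$ it follows from Proposition \ref{chaos}. For $1/N\ll q<N^{-2/5}$ it follows from Proposition \ref{location}, because $1+Nq^{1.8}=o(\sqrt{Nq})$. Thus $(\Gamma_T-\mu)/\sqrt\mu$ is asymptotically standard normal, and $t_N=\mu+o(\sqrt\mu)$.

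In (b), write $q(\Gamma_T-M_1)=q(T-M_1)+q\sqrt T\,g_N$. By Proposition \ref{location}, the first term is asymptotically Gumbel and $q^2T\to a\log2$ in probability.

In (c), apply (F1) with $m=2k$ and (F2) with $m=2k-1$. Chebyshev's inequality gives $\P(T=2k)\to1$.
\end{proof}

\section{Properties of thin sets}\label{sec:thin}
From here on, $\Theta:=\log(e/q)$.

\begin{proof}[\bf Proof of Lemma \ref{key}]
Let $\bar q:=\P(\xi\cdot y\le(\kappa-s)\sqrt N)$, for any $y\in\Sigma_N$. Since $\Phi(\kappa-s)\ge c\Phi(\kappa)^{1.01}$ and $q\ge N^{-2/5}$, the Berry--Esseen theorem gives $\bar q\ge cq^{1.01}$. Set
\[
\alpha:=c_2q^{2.22},\quad B:=\lceil C_2\sqrt{\ell\Theta}\rceil,\quad \eta:=c_3s/\Theta,\quad \ell:=\lceil C_3\Theta^2j\rceil,\quad k:=\lceil32\ell/\bar q\rceil\,.
\]
The constants are chosen in the order $c_2,C_2,c_3,C_3,C_1,c_1$. In particular, $\ell\ge10j$ and $k\le\Lambda j\le N$. The family $\mathcal J$ of subsets of $[k]=\{1,\dots,k\}$ with at most $\ell$ elements has $|\mathcal J|\le(ek/\ell)^\ell\le(90/\bar q)^\ell$. Write $x_i:=\xi_{m+i}$ for $i\in[k]$.

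\smallskip\noindent{\it Step 1: regular points.}
For $J\in\mathcal J$ and a coordinate $r$, add up the signs $x_i^r$, $i\in J$, in increasing order of $i$, and stop if the sum reaches $\pm B$. Call the result $W(J)^r$, and let $U(J):=\{r:|W(J)^r|=B\}$. For $z\in\Sigma_N$, say that $i\in[k]$ is {\it bad for $(z,J)$} if the set $U=U(J\cap[i-1])$ satisfies
\[
|U|\le\alpha N\qquad\text{and}\qquad\Big|\sum_{r\in U}x_i^rz^r\Big|>s\sqrt N/4\,.
\]
Call $z$ {\it regular} if, for every $J\in\mathcal J$, fewer than $\ell$ indices are bad for $(z,J)$.

Consider any law of $(x_1,\dots,x_k)$ under which
\begin{equation}\label{eq:cov}
\E[(x_i\cdot v)^2\mid x_1,\dots,x_{i-1}]\le Cs^2q^{-0.2}|v|^2\qquad\text{for all }i\in[k],\ v\in\R^N\,.
\end{equation}
For fixed $(z,J)$, the set $U(J\cap[i-1])$ is determined by $x_1,\dots,x_{i-1}$. Given these vectors, $i$ is bad with probability at most $C\alpha q^{-0.2}$, by Markov's inequality. A union bound over $J$ and over $\ell$ bad indices gives, for fixed $z$,
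\begin{equation}\label{eq:irreg}
\P(z\text{ is not regular})\le(90/\bar q)^{2\ell}(C\alpha q^{-0.2})^\ell\le e^{-3\ell}\,.
\end{equation}

\smallskip\noindent{\it Step 2: regular points of a thin set do not survive.}
Condition on $S_m$, and suppose that it is $j$-thin. Let $\mathcal N\subset S_m$ be a maximal set with mutual Euclidean distances at least $\eta\sqrt N$. Since $j\le j_*$, the term $c\eta^2\sqrt N$ in Theorem \ref{B} exceeds $2s\sqrt j$. Hence $\log|\mathcal N|\le Cs^2j/\eta^2\le\ell$. Consider the following events.
\begin{enumerate}[(i)]
\item Every point of $\mathcal N$ is regular.
\item For every $z\in\mathcal N$, at least $3\ell$ indices $i$ satisfy $x_i\cdot z\le(\kappa-s)\sqrt N$.
\item $|U(J)|\le\alpha N$ for all $J\in\mathcal J$.
\item $W(J)\cdot(y-z)<s\ell\sqrt N/2$ for all $J\in\mathcal J$ and all $y,z\in S_m$ with $|y-z|\le\eta\sqrt N$.
\end{enumerate}
Each of them fails with probability at most $e^{-2\ell}$. For (i), use \eqref{eq:irreg} with the uniform law. For (ii), use Chernoff's bound and $k\bar q\ge32\ell$. For (iii), the coordinates belong to $U(J)$ independently, each with probability at most $2e^{-B^2/(2\ell)}\le\alpha/2$. So the failure probability is at most $|\mathcal J|e^{-\alpha N/6}$, which suffices because $\ell\Theta\le C\Theta^3j_*$ and $c_1$ is small. For (iv), fix $J$ and apply Theorem \ref{A} to the maximum of $W(J)\cdot(y-z)/\sqrt N$. Its mean is at most $2Bw(S_m)\le s\ell/4$. So the failure probability is at most
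\[
C|\mathcal J|\exp\big(-c(s\ell)^2/(B\eta)^2\big)\le C|\mathcal J|\exp\big(-c\ell\Theta/(C_2c_3)^2\big)\le e^{-2\ell}\,.
\]

Suppose that (i)--(iv) hold and that some $y\in S_{m+k}$ is regular. Take $z\in\mathcal N$ with $|y-z|\le\eta\sqrt N$. Starting from $J=\varnothing$, go through the indices in (ii) in increasing order. Add $i$ to $J$ unless it is bad for $(y,J)$ or for $(z,J)$, and stop when $|J|=\ell$. Whether $i$ is bad does not depend on later additions to $J$. So by regularity fewer than $2\ell$ indices are rejected, and $|J|$ does reach $\ell$. By (iii), each accepted index increases $W(J)\cdot(y-z)$ by
\[
\sum_{r\notin U(J\cap[i-1])}x_i^r(y^r-z^r)\ge s\sqrt N-2\cdot s\sqrt N/4\,.
\]
This contradicts (iv). We conclude that
\begin{equation}\label{eq:step2}
\P(E_m,\ S_{m+k}\text{ contains a regular point})\le e^{-\ell}\,\P(E_m)\,.
\end{equation}

\smallskip\noindent{\it Step 3: some survivor is regular.}
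Let $\Xi$ be the matrix with rows $\xi_1,\dots,\xi_{m+k}$. Except with probability $e^{-N}$, its operator norm satisfies $\|\Xi\|^2\le C(N+m+k)$; see \cite[Theorem 4.4.5]{V}. Condition on the multiset of rows, which determines both $\|\Xi\|$ and $S_{m+k}$. Then $x_1,\dots,x_k$ are sampled without replacement, always from at least $m$ remaining rows. So the left side of \eqref{eq:cov} is at most $\|\Xi\|^2|v|^2/m$. If the norm bound holds, then $m\ge c_*q^{0.2}n$ and $k\le N$ give \eqref{eq:cov}. Apply \eqref{eq:irreg} to the lexicographically first point of $S_{m+k}$. This yields
\[
\P(E_{m+k},\ S_{m+k}\text{ contains no regular point})\le e^{-3\ell}\,\P(E_{m+k})+e^{-N}\,.
\]
Since $E_m\cap\{S_{m+k}\ne\varnothing\}\subset E_{m+k}$, adding \eqref{eq:step2} proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{general}]
Take $k$ from Lemma \ref{key}, so that $|\lambda|k\le j$. The $j$-thin times in $I$ form the interval $[X-R_j,X)$. Define
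\begin{align*}
A&:=\E\sum_{X-R_j\le m<X}e^{\lambda m}=\sum_{m\in I}e^{\lambda m}\,\P(E_m)\,,\\
A'&:=\E\sum_{X-R_j\le m<X-k}e^{\lambda m}=\sum_{m_1\le m<m_2-k}e^{\lambda m}\,\P(E_m,\ S_{m+k}\ne\varnothing)\,.
\end{align*}
Then $A\le A'+ke^j\,\E e^{\lambda X}$. Since $|I|e^{|\lambda||I|-N}\le e^{-9j}$, Lemma \ref{key} gives $A'\le2e^{-9j}A+e^{-9j}\,\E e^{\lambda X}$. Hence $A'\le3ke^{-8j}\,\E e^{\lambda X}$. On the event $R_j\ge2k$, the random sum defining $A'$ is at least $ke^{-2j}e^{\lambda X}$. This proves \eqref{eq:R}.

We have $Y\ge u$ exactly when $X-u\ge m_1$ and $\xi\in K(S_{X-u})$. Given $\xi_1,\xi_2,\dots$, this has probability at most $q$, and at most $e^{-j}$ unless $R_j\ge u$. Taking $j=\lfloor\min(u/(2\Lambda),j_*)\rfloor$ proves \eqref{eq:Y}.

For $i\le m_2$, let $S'_m,X_i,Y_i$ be the analogues of $S_m,X,Y$ for the sequence with $\xi_i$ deleted, with $\xi_i$ as the extra constraint. The pair $(X_i,Y_i)$ has the law of $(X,Y)$. Since $S'_m\cap H(\xi_i)\subset S_m\subset S'_{m-1}$, we have $-Y_i\le X-X_i\le1$. By \eqref{eq:Y}, $\P_\lambda(Y\ge u)\le Cq^{0.99}e^{-u/(200\Lambda)}+Ce^{-j_*}$. As $Y\le|I|\le N^2$, it follows that
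\[
\E_\lambda\big[e+Y^2e^{|\lambda|Y}\big]\le e+Cq^{0.99}\Lambda^2+C|I|^2e^{|\lambda||I|-j_*}\le Cq^{-1.05}\,.
\]
Theorem \ref{C} now gives \eqref{eq:mgf}.
\end{proof}

\section{Properties of overlaps}\label{sec:pairs}
In Sections \ref{sec:pairs}--\ref{sec:chaos} we assume $q\le q_0$. The constants there do not depend on $q_0$, which is chosen small in terms of them. Since $q\ge2^{-N}$, the dimension is large. Also $-\sqrt{2\Theta}\le\kappa\le-1$ and $n=N$.

Two points $y,y'$ at Hamming distance $d$ have overlap $\rho=y\cdot y'/N=1-2d/N$, and we use $d$ and $\rho$ interchangeably. Put
\[
\nu(\rho):=2^{-N}\binom Nd\,,\quad q_2(\rho):=\P(y,y'\notin H(\xi))\,,\quad b(\rho):=\frac{\P(y,y'\in H(\xi))}{(1-q)^2}=1+\frac{q_2(\rho)-q^2}{(1-q)^2}\,.
\]
Let $Z_m:=|S_m|$ and $\bar Z_m:=\E Z_m=2^N(1-q)^m$. The expected number of ordered pairs in $S_m$ with overlap $\rho$ is $\bar Z_m^2\,\nu(\rho)b(\rho)^m$. We will use the subgaussian bound
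\begin{equation}\label{eq:subg}
\sum_\rho\nu(\rho)e^{3N\rho^2/8}\le2\,.
\end{equation}

\begin{lemma}\label{coupling}
Let $y_1,\dots,y_k\in\Sigma_N$, $k\le12$, have mutual overlaps at most $\rho_0\le0.01$ in absolute value. One can couple $\xi$ with independent standard normals $g_1,\dots,g_k$ so that, except with probability $q^{20}$,
\[
\max_i|\xi\cdot y_i/\sqrt N-g_i|\le C\big(\rho_0\sqrt\Theta+\Theta/\sqrt N\big)\,.
\]
\end{lemma}
\begin{proof}
Group the coordinates $r$ by the value of $(y_1^r,\dots,y_k^r)$, and apply Theorem \ref{D} independently in each group. Except with probability $q^{20}/2$, this approximates $(\xi\cdot y_i/\sqrt N)_i$ to within $C\Theta/\sqrt N$ by a Gaussian vector whose covariance $Q$ is the matrix of overlaps. Multiply that vector by $Q^{-1/2}$, which differs from the identity by at most $C\rho_0$ in norm.
\end{proof}

\begin{lemma}\label{two}
We have
\begin{align}
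q_2(\rho)&\le2q^{2/(1+\rho_+)}&&\text{for all }\rho\,,\label{eq:two1}\\
q_2(\rho)&\le q\big(1-c\sqrt{d/N}\big)&&\text{if }d\le N/2\,,\label{eq:two2}\\
q_2(\rho)&\le q^2+q^{1.95}\big(|\rho|+N^{-1/2}+q\big)&&\text{if }|\rho|\le0.01\,.\label{eq:two3}
\end{align}
\end{lemma}
\begin{proof}
Let $z_0=\kappa\sqrt N$, and let $U$ and $V$ be independent sums of $d$ and $N-d$ signs. Then $q_2=\P(V+|U|<z_0)$. Moving one sign from $V$ to $U$ stochastically increases $V+|U|$, so $q_2$ is nonincreasing in $d$. A binomial variable with parameters $N$ and $(1-\rho_+)/2$ is at most $d$ with probability at least $1/2$. Hence $q_2(\rho)$ is at most twice the probability that two $\rho_+$-correlated uniform points both lie outside a fixed half cube. The small-set expansion theorem \cite[Chapter 9]{OD} bounds this probability by $q^{2/(1+\rho_+)}$. This gives \eqref{eq:two1}.

For \eqref{eq:two2}, assume $d\ge1$ and let $G(z)=\P(V<z)$. Then $q_2\le G(z_0)$ and
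\[
q-q_2=\tfrac12\,\E\big[G(z_0+|U|)-G(z_0-|U|)\big]\,.
\]
By log-concavity, $\P(V=v)/\P(V\le v)$ is nonincreasing on the support of $V$. So $G(z-2)\le(1-c/\sqrt N)G(z)$ for $z\le0$. With probability at least $c$ we have $|U|\ge\sqrt d/2$, and then the bracket is at least
\[
G(z_0+1)-G\big(z_0+1-2\lceil|U|/2\rceil\big)\ge c\sqrt{d/N}\,q_2\,.
\]

For \eqref{eq:two3}, let $\delta=C(|\rho|\sqrt\Theta+\Theta/\sqrt N)$. Lemma \ref{coupling} gives $q_2\le\Phi(\kappa+\delta)^2+q^{20}$ and $\Phi(\kappa-\delta)\le q+q^{20}$. If $\delta\sqrt\Theta\le1$, then $(\log\Phi)'(z)\le1+|z|$ yields $q_2-q^2\le Cq^2(\delta\sqrt\Theta+q)$. Otherwise \eqref{eq:two1} gives $q_2\le2q^{1.98}\delta\sqrt\Theta$. Either bound implies \eqref{eq:two3}.
\end{proof}

\begin{lemma}\label{pairs}
Let $\Delta:=Nq^{1.9}$. There are absolute constants $\beta\in(0,1/4)$ and $c_4>0$ such that for $0\le m\le M_1$,
\begin{align}
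\nu(\rho)b(\rho)^m&\le\bar Z_m^{-1/2}e^{-c_4\sqrt{dN}}&&\text{if }d\le\beta N\,,\label{eq:near}\\
b(\rho)^m&\le\exp\big(\sqrt\Delta(\sqrt N|\rho|+1)+\Delta\big)&&\text{if }|\rho|\le0.01\,,\label{eq:central}\\
b(\rho)^m&\le\exp(N\rho^2/4+3\Delta+1)&&\text{if }d>\beta N\,.\label{eq:far}
\end{align}
\end{lemma}
\begin{proof}
We have $(1-q)b=1-(q-q_2)/(1-q)\le(1-q)^{1-q_2/q}$. Writing $m=\alpha M_1$, this gives $b^m\le2^{\alpha Nq_2/q}$, while $\bar Z_m=2^{(1-\alpha)N}$. Since $1-\alpha q_2/q\ge\frac12(1-\alpha)+\frac12(1-q_2/q)$, the bound \eqref{eq:two2} yields $\nu b^m\le\bar Z_m^{-1/2}\binom Nd2^{-c\sqrt{dN}}$. For small $\beta$ this proves \eqref{eq:near}.

Next, \eqref{eq:central} follows from \eqref{eq:two3} and $m\log b\le(N/q)(q_2-q^2)_+$. It implies \eqref{eq:far} for $|\rho|\le0.01$. If $|\rho|>0.01$ and $d>\beta N$, then \eqref{eq:two1} gives $q_2/q\le2q^\beta\le\rho^2/4$, and \eqref{eq:far} holds again.
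\end{proof}

\begin{defn}
Two sets $A',A''\subset\Sigma_N$ are separated if $|\rho|\le\sqrt q$ for every pair in $A'\times A''$, and any two points of the same set satisfy $|\rho|\le\sqrt q$ or $d\le qN$.
\end{defn}

\begin{lemma}\label{decor}
Let $q\ge N^{-2/5}$, let $A',A''$ be separated, and put $h'=h(A')$, $h''=h(A'')$. Then
\[
\Cov\big(\mathbf 1_{\xi\in K(A')},\mathbf 1_{\xi\in K(A'')}\big)\le q^{0.4}h'h''+q^3(h'h'')^{1/4}\,.
\]
\end{lemma}
\begin{proof}
The covariance is at most $\min(h',h'')$, so we may assume $h',h''\ge q^6$. Let $\delta=C\Theta\sqrt q$. In each set choose a maximal family of centers with mutual Hamming distances greater than $qN$. Any two centers have $|\rho|\le\sqrt q$. Each set has at most six centers, since with seven, Lemma \ref{coupling} would give $h\le\Phi(\kappa+\delta)^7+q^{20}\le Cq^7$.

For a center $y_i$, let $A_i$ consist of the points of its own set within Hamming distance $qN$ of it. By \eqref{eq:hw}, $0\le w(A_i)\le C\sqrt\Theta$. Apply Theorem \ref{A} to $\max_{y\in A_i}\xi\cdot(y-y_i)/\sqrt N$, and Lemma \ref{coupling} to all the centers. We obtain independent standard normals $g_i$ such that, except with probability $Cq^{20}$,
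\[
\Big|\max_{y\in A_i}\xi\cdot y/\sqrt N-w(A_i)-g_i\Big|\le\delta\qquad\text{for all }i\,.
\]
Let $\Pi'_\pm$ be the product of $\Phi(\kappa-w(A_i)\pm\delta)$ over the centers of $A'$, and define $\Pi''_\pm$ likewise. Then $\Pi'_-\le h'+Cq^{20}$ and $\Pi'_+\le(1+C\delta\sqrt\Theta)\Pi'_-$, and similarly for $A''$. Therefore
\[
\P(\xi\in K(A')\cap K(A''))\le\Pi'_+\Pi''_++Cq^{20}\le(1+q^{0.4})h'h''\,.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{location}}\label{sec:loc}
The upper tail follows from $\P(T>m)\le\bar Z_m\le e^{-q(m-M_1)}$ for $m\ge M_1$. For the lower tail, let $u\ge C(1+Nq^{1.8})$ and $m_*:=\lfloor M_1-C_4u/q\rfloor$, with $C_4$ large. It suffices to prove $\P(T\le m_*)\le Ce^{-cu}$, and we may assume $m_*\ge1$. We follow $Z_m$ one constraint at a time, as in \cite{T99b,NS,PX}.

\smallskip\noindent{\it Step 1: overlaps in $S_m$.}
Set $\omega(\rho)=e^{3N\rho^2/8}$ if $d>\beta N$, and $\omega(\rho)=e^{-c_4\sqrt{dN}}/\nu(\rho)$ otherwise. Both $Z_m/\bar Z_m$ and
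\[
Q_m:=\bar Z_m^{-2}\sum_{y,y'\in S_m}\omega(\rho)\,b(\rho)^{-m}
\]
are nonnegative martingales, and $Q_0\le C$ by \eqref{eq:subg}. Let $\sigma$ be the first time at which $Q_m>e^u$ or $Z_m/\bar Z_m\notin[e^{-u},e^u]$. Then $1\le\sigma\le T$.

In Steps 1 and 2 we condition on $\xi_1,\dots,\xi_m$, on the event $m<\min(\sigma,m_*)$. Let $\langle\cdot\rangle$ denote the average over $S_m\times S_m$. Then $\langle\omega b^{-m}\rangle\le e^{3u}$, so Lemma \ref{pairs} gives
\[
\langle e^{N\rho^2/8}\mathbf 1_{d>\beta N}\rangle\le e^{4u}\,,\qquad\langle\mathbf 1_{d\le\beta N}\rangle\le e^{3u}\bar Z_m^{-1/2}\,.
\]
By Jensen's inequality, $\langle|\rho|\mathbf 1_{d>\beta N}\rangle\le C\sqrt{u/N}$. Since $e^{C_4u+q(m_*-m)}\le\bar Z_m\le2^N$, we also get
\[
\langle\mathbf 1_{|\rho|>0.01}\rangle\le2e^{4u}\bar Z_m^{-c}\le e^{-7u-cq(m_*-m)}=:\eta_m\,.
\]

\smallskip\noindent{\it Step 2: one new constraint.}
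Let $V$ be the fraction of $S_m$ outside $H(\xi_{m+1})$. Then $\E V=q$. By \eqref{eq:two3} and Step 1,
\begin{equation}\label{eq:varV}
\Var V=\langle q_2-q^2\rangle\le v+q\eta_m\,,\qquad\text{where } v:=Cq^{1.95}\sqrt{u/N}\ge q^3\,.
\end{equation}
We also need the bound
\begin{equation}\label{eq:addone}
\P(1-V\le e^{-z})\le Ce^{-c_5z}\qquad\text{for }0\le z\le2u\,,
\end{equation}
where $c_5\in(0,1)$. Its proof is Talagrand's argument from \cite{T99b}. For large $z$, sample $\lfloor e^z/4\rfloor$ independent uniform points of $S_m$. With probability at least $3/4$ their mutual overlaps are at most $0.01$. If $1-V\le e^{-z}$, then with probability at least $3/4$ they all lie outside $H(\xi_{m+1})$. So the left side of \eqref{eq:addone} is at most twice the largest value of $h$ on sets of this size with mutual overlaps at most $0.01$. Such sets have width at least $c\sqrt z$ by Theorem \ref{B}, and \eqref{eq:hw} gives \eqref{eq:addone}.

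Let $\zeta_m:=\max\{(1-V)/(1-q),e^{-2u}\}$ and $\theta:=c_5/200$. For $\log2\le z\le2u$, Chebyshev's inequality with \eqref{eq:varV}, combined with \eqref{eq:addone}, gives
\[
\P(1-V\le e^{-z})\le Cv^{0.99}e^{-2\theta z}+Cq\eta_m\,.
\]
Integrate this bound on $\{V>1/2\}$, and use $x^{-\theta}\le1-\theta(x-1)+C(x-1)^2$ for $x\ge1/2$ on the complement. We obtain
\[
\E\zeta_m^{-\theta}\le1+Cv^{0.99}+Cq\eta_me^{2u}\le1+Cq^{1.9}\sqrt{u/N}+Cqe^{-cq(m_*-m)}\,.
\]

\smallskip\noindent{\it Step 3: the lower tail.}
These deterministic error terms, summed over $m<m_*\le N/q$, total at most $C\sqrt{uNq^{1.8}}+C\le\theta u/2$. Hence $\E\prod_{m<\min(\sigma,m_*)}\zeta_m^{-\theta}\le e^{\theta u/2}$. By the definition of $\sigma$, the truncation in $\zeta_m$ has no effect for $m<\sigma-1$. So
\[
\prod_{m<\sigma}\zeta_m=\max\big\{Z_\sigma/\bar Z_\sigma,\ e^{-2u}Z_{\sigma-1}/\bar Z_{\sigma-1}\big\}\,,
\]
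which is at most $e^{-u}$ if $Z_\sigma/\bar Z_\sigma<e^{-u}$. Thus $\P(\sigma\le m_*,\,Z_\sigma/\bar Z_\sigma<e^{-u})\le e^{-\theta u/2}$. The other two ways of stopping have probability at most $Ce^{-u}$ by Doob's inequality. This proves the lower tail.

\smallskip\noindent{\it Step 4: the Gumbel limit.}
Suppose $Nq^{1.8}\to0$. Fix a large $u$ and let $m=\lfloor M_1-u/q\rfloor$, so that $\bar Z_m\to e^u$. Lemma \ref{pairs} and \eqref{eq:subg} give $\Var(Z_m/\bar Z_m)\le Ce^{-u/2}+o(1)$. They also show that, with probability tending to one, all distinct points of $S_m$ have $|\rho|\le0.01$. Each later constraint then removes a given point with probability $q$, and two given points with probability $o(q)$, by \eqref{eq:two1}. Since $Z_m$ is tight, the remaining lifetimes of the points, multiplied by $q$, are asymptotically independent standard exponentials. Therefore
\[
\P(q(T-M_1)\le z)=\E(1-e^{-u-z})^{Z_m}+o(1)\,.
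\]
Let $N\to\infty$ and then $u\to\infty$. \qed

\section{Proof of Proposition \ref{chaos}}\label{sec:chaos}
Define $I$ and $X$ as in \eqref{eq:XYR}, with
\[
m_0:=\lfloor M_1-2Nq^{0.2}\rfloor\,,\qquad m_1:=\lfloor M_1-Nq^{0.75}\rfloor\,,\qquad m_2:=\lceil M_1+Nq^{0.75}\rceil\,,
\]
and let $\mu=\E X$. Proposition \ref{location} gives $\P(T\ne X)\le\exp(-cNq^{1.75})$. We will show that
\begin{equation}\label{eq:goal}
\log\E e^{\lambda(X-\mu)}\le Cq^{0.15}M\lambda^2\qquad\text{for }|\lambda|\le q^{1.6}\,.
\end{equation}
The proposition follows by taking $\lambda=\pm q^{-0.07}\sqrt{L/M}$, whose absolute value is at most $q^{1.63}$.

\smallskip\noindent{\it Step 1: the late constraints.}
Write $\hat X:=\E[X\mid\xi_1,\dots,\xi_{m_0}]=\Psi(S_{m_0})$, where $\Psi(S)$ is the mean of $X$ when the process is started from $S$ at time $m_0$. For any such $S$, Proposition \ref{general} applies to the interval $I-m_0\subset[Nq^{0.2},3Nq^{0.2}]$, with $\lambda_*\ge cq^{1.5}$. It gives
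\[
\log\E\big[e^{\lambda(X-\hat X)}\mid\xi_1,\dots,\xi_{m_0}\big]\le CNq^{-0.85}\lambda^2=Cq^{0.15}M\lambda^2\,.
\]
So it remains to prove \eqref{eq:goal} with $\hat X$ in place of $X$.

\smallskip\noindent{\it Step 2: two continuations.}
Let $S:=S_{m_0-1}$. Let $(S'_m)_{m\ge m_0}$ and $(S''_m)_{m\ge m_0}$ start from $S$ at time $m_0$ and use independent new constraints. Let $\mathcal G$ be the event that $S'_{m_1}$ and $S''_{m_1}$ are separated. The expected number of pairs with overlap $\rho$ is $\bar Z_{m_1-1}^2\nu b^{m_1-1}$ within each of these two sets, and $\bar Z_{m_1-1}^2\nu b^{m_0-1}$ across them. We have $\bar Z_{m_1-1}^2\le\exp(3Nq^{1.75})$ and $\bar Z_{m_0-1}\ge\exp(2Nq^{1.2})$. By Lemma \ref{pairs} and \eqref{eq:subg},
\begin{equation}\label{eq:G}
\P(\mathcal G^c)\le Ce^{3Nq^{1.75}}\big(e^{3\Delta-Nq/8}+Ne^{-c_4N\sqrt q}+e^{-Nq^{1.2}}\big)\le e^{-Nq^{1.2}/2}\,.
\end{equation}
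The three terms account for pairs with $d>\beta N$ and $|\rho|>\sqrt q$, pairs within one set with $qN<d\le\beta N$, and pairs across the sets with $d\le\beta N$.

\smallskip\noindent{\it Step 3: the early constraints.}
Condition on $S$. Then $\hat X=\Psi(S)-D(\xi_{m_0})$, where
\[
D(x):=\sum_{m\in I}\P(x\in K(S'_m))\,.
\]
If $Y$ is the variable in \eqref{eq:XYR} for the process $(S'_m)$, then $D(\xi)=\E[Y\mid\xi]$. The quantity $\E h(S'_m)$ is the probability that this process first becomes empty at time $m+1$. Hence $\E D(\xi)=\sum_{m\in I}\E h(S'_m)\le1$. Given the process, the nonzero values $h(S'_m)$, $m\in I$, read backwards, are the conditional probabilities of $Y\ge1$, $Y\ge2$, and so on. Thus Jensen's inequality and \eqref{eq:Y} give
\[
\E e^{\lambda_*D(\xi)}\le C\,,\qquad\sum_{m\in I}\E\big[h(S'_m)^{1/4}\big]\le\sum_{u=1}^{|I|}\P(Y\ge u)^{1/4}\le C\Lambda\,.
\]
Subsets of separated sets are separated. Expanding the variance with the two continuations and using Lemma \ref{decor}, we get
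\[
\Var D(\xi)=\sum_{m,m'\in I}\E\Cov_\xi\big(\mathbf 1_{\xi\in K(S'_m)},\mathbf 1_{\xi\in K(S''_{m'})}\big)\le q^{0.4}+Cq^3\Lambda^2+|I|^2\,\P(\mathcal G^c\mid S)\,.
\]
Let $\bar D=D(\xi)-\E D(\xi)$, so that $-1\le\bar D\le D(\xi)$. For $z\ge q^{-1.6}$ we have $z^2e^{|\lambda|z}\le qe^{\lambda_*z}$. Therefore
\[
\E\big[\bar D^2e^{|\lambda\bar D|}\big]\le e\Var D(\xi)+Cq\le Cq^{0.4}+e|I|^2\,\P(\mathcal G^c\mid S)\,.
\]

Now remove the conditioning. Apply Theorem \ref{C} to $\hat X$, with $\hat X_i$ equal to its average over $\xi_i$. By symmetry all $m_0$ terms are equal. Also $\E e^{\lambda\hat X_i}\le\E e^{\lambda\hat X}$ and $e^{\lambda\hat X_i}\le e^{|\lambda||I|}\E e^{\lambda\hat X}$. By \eqref{eq:G} and $|\lambda||I|\le3Nq^{2.35}$, the hypothesis of that theorem holds with
\[
v=m_0\big(Cq^{0.4}+e|I|^2e^{3Nq^{2.35}}\P(\mathcal G^c)\big)\le Cq^{0.4}M\,.
\]
This proves \eqref{eq:goal}. \qed

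\section{Proof of Proposition \ref{positive}}\label{sec:pos}
Take $I$, $X$ and $\mu=\E X$ from the proof of Corollary \ref{bulk}. We replace the indicator of nonemptiness by a smoother function. Define
\[
\chi(S):=\frac1\kappa\int_{2\kappa}^{3\kappa}\P\big(\xi'\cdot y\ge t\sqrt N\text{ for some }y\in S\big)\,dt\,,\qquad\psi(S):=e^{-w(S)^2/\kappa^2}\,,
\]
with $\psi(\varnothing):=0$. The bounded differences inequality gives $0\le\mathbf 1_{S\ne\varnothing}-\chi(S)\le C\psi(S)$. Writing $\sd$ for standard deviation, we claim that
\begin{equation}\label{eq:sd}
\sd\chi(S\cap H(\xi))\le C\psi(S)/\kappa\,.
\end{equation}

To prove this, assume $S\ne\varnothing$ and put
\[
f_{a,t}:=\max_{y\in S}\min\big(\xi\cdot y/\sqrt N-a,\ \xi'\cdot y/\sqrt N-t\big)\,,\qquad\phi(a,t):=\E f_{a,t}\,.
\]
By bounded differences, $\Var\mathbf 1_{f_{a,t}\ge0}\le e^{-\phi(a,t)^2/2}$. So the left side of \eqref{eq:sd} is at most
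\begin{equation}\label{eq:int}
\frac1\kappa\int_{2\kappa}^{3\kappa}e^{-\phi(\kappa,t)^2/4}\,dt\,.
\end{equation}
Swap $\xi^r$ and $\xi'^r$ independently for each $r$ with probability $\theta$. This preserves the law of $(\xi,\xi')$. Given the original pair and a point $y$, the two new normalized products with $y$ have variance at most $1$, and their means are the convex combinations of the old products with weights $1-\theta$ and $\theta$. Taking for $y$ the maximizer in $f_{a,t}$, and $\theta=u/(t-a)$, we find that $\phi(a+u,t-u)\ge\phi(a,t)-2$ for $0\le u\le t-a$. Adding a number to both arguments of $\phi$ subtracts it from $\phi$. Hence
\[
\phi(\kappa,t')\ge\phi(\kappa,t)+(t-t')/2-2\qquad\text{for }2\kappa\le t'\le t\le3\kappa\,.
\]
Thus $\{t\in[2\kappa,3\kappa]:|\phi(\kappa,t)|\le z\}$ has diameter at most $4z+4$, and \eqref{eq:int} is at most $C/\kappa$. This proves \eqref{eq:sd} if $w(S)\le20\kappa$. Otherwise, take $\theta=1/2$ and let $y$ maximize $\xi\cdot y$. This gives $\phi(0,0)\ge w(S)/2-2$, so $\phi(\kappa,t)\ge w(S)/4$ in \eqref{eq:int}, and \eqref{eq:sd} follows again.

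Let $\tilde X:=m_1+\sum_{m\in I}\chi(S_m)$ and $A:=\sum_{m\in I}\psi(S_m)\le\sum_{j\ge1}e^{-4(j-1)}R_j$. The variables $R_j$ increase with $j$ and are at most $|I|\le Cj_*$. So \eqref{eq:R} gives $\E R_j^2\le Cj^2$ for all $j$, whence $\E A^2\le C$ and $\E|X-\tilde X|\le C$. Now condition on all constraints except $\xi_i$. By \eqref{eq:sd} and the triangle inequality, the conditional standard deviation of $\tilde X$ is at most $C(1+A_i)/\kappa$, where $A_i$ is the analogue of $A$ for the sequence with $\xi_i$ deleted. The Efron--Stein inequality gives $\Var\tilde X\le Cn/\kappa^2$. Since $\P(T\ne X)\to0$, we conclude that $(T-\mu)/\sqrt n\to0$ in probability.

It remains to locate $\mu$. By (F1) and Chebyshev's inequality, $\mu\le(1+o(1))2N/(\pi\kappa^2)$. Conversely, fix $\delta\in(0,1)$ and take an odd $m\sim(1-\delta)2N/(\pi\kappa^2)$. By (F2), the majority vector violates each of the $m$ constraints with probability $o(1)$. So for some $m'=o(m)$, it violates at most $m'$ of them with probability at least $1/2$. A union bound gives $\P(T>m-m')\ge\frac12\binom m{m'}^{-1}=e^{-o(n)}$. Corollary \ref{bulk} then forces $\mu\ge m-o(n)$. Let $\delta\to0$. \qed

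\small
\begin{thebibliography}{99}
\bibitem{Al} D. Aldous. Threshold limits for cover times. {\it J. Theoret. Probab.}, 4, 1991.
\bibitem{A1} D. J. Altschuler. Critical window of the symmetric perceptron. arXiv:2205.02319.
\bibitem{A2} D. J. Altschuler. Zero-one laws for random feasibility problems. arXiv:2309.13133.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart. {\it Concentration Inequalities}. Oxford Univ. Press, 2013.
\bibitem{CP} A. Carter and D. Pollard. Tusn\'ady's inequality revisited. {\it Ann. Statist.}, 32, 2004.
\bibitem{Ch} S. Chatterjee. {\it Superconcentration and Related Topics}. Springer, 2014.
\bibitem{DS} J. Ding and N. Sun. Capacity lower bound for the Ising perceptron. In {\it Proc. STOC}, 2019.
\bibitem{FLM} V. Falgas-Ravry, J. Larsson, and K. Markstr\"om. Speed and concentration of the covering time for structured coupon collectors. arXiv:1601.04455.
\bibitem{Hu} B. Huang. Capacity threshold for the Ising perceptron. arXiv:2404.18902.
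\bibitem{KR} J. H. Kim and J. R. Roche. Covering cubes by random half cubes, with applications to binary neural networks. {\it J. Comput. System Sci.}, 56, 1998.
\bibitem{KM} W. Krauth and M. M\'ezard. Storage capacity of memory networks with binary couplings. {\it J. Physique}, 50, 1989.
\bibitem{LSZ} S. Li, T. Schramm, and K. Zhou. Discrepancy algorithms for the binary perceptron. arXiv:2408.00796.
\bibitem{NS} S. Nakajima and N. Sun. Sharp threshold sequence and universality for Ising perceptron models. arXiv:2204.03469.
\bibitem{OD} R. O'Donnell. {\it Analysis of Boolean Functions}. Cambridge Univ. Press, 2014.
\bibitem{PX} W. Perkins and C. Xu. Frozen 1-RSB structure of the symmetric Ising perceptron. In {\it Proc. STOC}, 2021.
\bibitem{SS} A. Sah and M. Sawhney. Distribution of the threshold for the symmetric perceptron. arXiv:2301.10701.
\bibitem{Sh} Y. Shmalo. The storage capacity of the Ising perceptron: verification of the outstanding numerical conditions. arXiv:2607.11010.
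\bibitem{St} M. Stojnic. Discrete perceptrons. arXiv:1306.4375.
\bibitem{T99} M. Talagrand. Intersecting random half cubes. {\it Random Structures Algorithms}, 15, 1999.
\bibitem{T99b} M. Talagrand. Self-averaging and the space of interactions in neural networks. {\it Random Structures Algorithms}, 14, 1999.
\bibitem{Tbook} M. Talagrand. {\it Upper and Lower Bounds for Stochastic Processes}, 2nd ed., Chapter 6. Springer, 2021.
\bibitem{V} R. Vershynin. {\it High-Dimensional Probability}. Cambridge Univ. Press, 2018.
\bibitem{Xu} C. Xu. Sharp threshold for the Ising perceptron model. {\it Ann. Probab.}, 49, 2021. Numbering as in the May 2019 version of arXiv:1905.05978.
\end{thebibliography}
\end{document}
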